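\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title{Exact minimax rates for permutation-rank\\ and mixture structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the first part, we estimate an $n\times d$ matrix, $d\le n$, from noisy entries that are observed with probability $p$. The matrix is close to a sum of $r$ monotone matrices, each with its own unknown ordering of the rows and columns. We prove an \emph{oracle inequality} for a penalized estimator and, for every $r\ge2$, a matching lower bound. This determines the minimax risk up to absolute constants, for any bound on the total amplitude of the summands.

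In the second part, we apply these results to two models. For matrices of \emph{permutation-rank} at most $r$, $2\le r\le pd$, the minimax rate is $\frac{r}{pd}\log\frac{epd}{r}$. This closes the logarithmic gap left by Shah, Balakrishnan and Wainwright and improves both of their bounds: exactly one logarithm is needed. For \emph{pairwise comparisons} of $n$ items by a mixture of $r\ge2$ stochastically transitive populations, the rate is $\frac{r}{pn}\log\frac{epn}{r^2}$ up to $r=\sqrt{pn}$, after which it stays at $(pn)^{-1/2}$.
\end{abstract}

\part{Theory}

\section{Introduction}

Let $M\in[0,1]^{n\times d}$ be an unknown matrix, with $d\le n$ (otherwise transpose it). For $(i,j)$ in a known set $\Omega\subseteq[n]\times[d]$, by default the set of all entries, the data are
\begin{equation}\label{model}
(\varepsilon_{ij},\,\varepsilon_{ij}Y_{ij}),\qquad \varepsilon_{ij}\sim\mathrm{Bernoulli}(p),\qquad Y_{ij}\in[0,1],\qquad \E Y_{ij}=M_{ij},
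\end{equation}
where $p\in(0,1]$. We measure the error by the mean squared difference per entry. All rates will be expressed through
\[
N=pd,
\]
the expected number of observations in a full row.

The usual structural assumption in this problem is low rank. A non-negative matrix of rank one is a product $x_iy_j$, so it increases along rows and columns once these are suitably ordered. One can keep this monotonicity and drop the product form. Call a non-negative matrix \emph{monotone} if it is non-decreasing in both indices, and \emph{permuted monotone} if it becomes monotone after a permutation of the rows and a permutation of the columns. Shah, Balakrishnan and Wainwright \cite{SBW} defined the \emph{permutation-rank} of $M$ as the smallest number of permuted monotone matrices that add up to $M$. It never exceeds the non-negative rank and can be far smaller.

A single permuted monotone matrix has been studied extensively, in connection with ranking and crowd-sourcing; see \cite{Cha,SBGW,CM,MPW,LM,PS,PCV}. For permutation-rank $r\le N$, it is proved in \cite{SBW} that the minimax risk lies between
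\begin{equation}\label{old}
c\,\frac rN\qquad\text{and}\qquad C\,\frac rN\,\log^{2.01}n .
\end{equation}
As far as we know, these have remained the best bounds for $r\ge2$. The lower one is the rate for matrices of rank $r$ \cite{Klopp}. So \eqref{old} leaves open whether permutation-rank is statistically more expensive than rank, and if so, by how much. We answer this question for all $r\ge2$.

\section{The scope of the paper}

The contributions are: 1) the exact minimax rate over a scale of classes that runs from convex mixtures to permutation-rank; 2) one estimator that attains this rate over the whole scale; 3) the resulting exact rates for matrix completion and for pairwise comparisons.

\subsection{The exact rate}

Let $\cC(r,\alpha)$ consist of the sums of $r$ permuted monotone matrices whose largest entries add up to at most $\alpha$, the sum itself being bounded by one. The choice $\alpha=r$ gives permutation-rank, and $\alpha=1$ gives mixtures. We show that for $r\ge2$ the minimax risk over $\cC(r,\alpha)$ is of the order
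\begin{equation}\label{Psi}
\Psi(r,\alpha)=
\begin{cases}
\dfrac rN\,\log\dfrac{e\alpha N}{r^2}, & r^2\le\alpha N,\\[10pt]
\min\big\{1,\sqrt{\alpha/N}\big\}, & r^2>\alpha N.
\end{cases}
\end{equation}
In particular, neither bound in \eqref{old} is sharp in general, and the correct logarithm does not involve the larger dimension $n$.

The logarithm comes from cancellation. An increasing staircase and a decreasing staircase can add up to a constant plus one short bump in each row. The bump can sit anywhere, independently from row to row, and it has to be located. This needs two summands, and two are enough.

\subsection{Local and distribution-free formulation}

The upper bound is an oracle inequality with exponential deviations. It holds for every matrix $M$ and for every law of the $Y_{ij}$ in \eqref{model}. The estimator does not use $r$, $\alpha$ or $p$. It is defined by exhaustive search, and we make no computational claims.

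\subsection{Methods and their sources}

We use least squares with a complexity penalty whose exponential is summable. This method goes back to \cite{BC,BBM}, and we state the result in the form used for structured models in \cite{BN}. The work lies in computing the complexity, which involves three steps.

First, the shape of each summand is approximated through its square root, so that the $r$ errors add in squares. For this we need the entropy bound of Gao and Wellner \cite{GW} for bivariate monotone functions without its logarithmic factors. We prove it with adaptive partitions \cite{BS}, tree coding \cite{CDDD} and a count along lines similar to that in \cite{BVY}.

Second, the orderings are recorded only coarsely, through rounded row and column means. Sorting by such means is a standard device \cite{SBGW,CM}.

Third, what the coarse orderings miss is recovered by Maurey's sampling argument \cite{Pis}, applied jointly to summands, scales and level sets. The decomposition over scales resembles the dyadic treatment of rankings in \cite{dlV}.

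The lower bound combines Fano's inequality with orthogonal arrays \cite{Rao}.

\subsection{Organization of the paper}

Section \ref{sec:prel} fixes the notation and defines the estimator. The main results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Part II contains the two applications.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Write $[n]=\{1,\dots,n\}$ and $\mathbb N_0=\{0,1,\dots\}$. For an $n\times d$ matrix $A$ put
\[
\|A\|^2=\frac1{nd}\sum_{i,j}A_{ij}^2,\qquad
\|A\|_\Omega^2=\frac1{nd}\sum_{(i,j)\in\Omega}A_{ij}^2,\qquad
\|A\|_1=\frac1{nd}\sum_{i,j}|A_{ij}|,
\]
and $|A|^2=nd\|A\|^2$. Inequalities, products, square roots and indicators of matrices are taken entrywise. The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

A non-negative matrix is permuted monotone if and only if any two of its rows are comparable entrywise and so are any two of its columns. For integers $1\le\alpha\le r$ define
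\[
\cC(r,\alpha)=\Big\{M\in[0,1]^{n\times d}:\ M=\sum_{\ell=1}^rQ_\ell,\ \ Q_\ell\ \text{permuted monotone},\ \ \sum_{\ell=1}^r\max Q_\ell\le\alpha\Big\}.
\]
Zero summands are allowed. We also admit $r=\infty$, with $\cC(\infty,\alpha)=\bigcup_{r\ge\alpha}\cC(r,\alpha)$. Setting $r_*=\min\{r,\sqrt{\alpha N}\}$, we can rewrite \eqref{Psi} as
\begin{equation}\label{Psi2}
\Psi(r,\alpha)=\min\Big\{1,\ \frac{r_*}{N}\log\frac{e\alpha N}{r_*^2}\Big\}\ \ge\ \min\Big\{1,\frac1N\Big\}.
\end{equation}

\subsection{Conditions}

The following condition is assumed throughout.

\smallskip\noindent
{\sc Condition (A1).} The variables $\varepsilon_{ij}$, $Y_{ij}$, $(i,j)\in\Omega$, satisfy \eqref{model} and are mutually independent.

\smallskip\noindent
The lower bounds hold already in the binary model, which is the one studied in \cite{SBW}.

\smallskip\noindent
{\sc Condition (A2).} $Y_{ij}\sim\mathrm{Bernoulli}(M_{ij})$ for all $(i,j)\in\Omega$.

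\subsection{Construction of the estimator}

For $\eta\in(0,1]$, let $\cN(r,\alpha,\eta)$ be a subset of $[0,1]^{n\times d}$ of smallest cardinality such that every $M\in\cC(r,\alpha)$ satisfies $\|M-A\|^2\le432\eta$ for some $A$ in the subset. Let $\mathcal D$ be the union of the sets $\cN(r,\alpha,2^{-k})$ over $r\in[d]\cup\{\infty\}$, $\alpha\in[d]$ with $\alpha\le r$, and $0\le k\le d$. The \emph{complexity} of $A\in\mathcal D$ is
\[
\rho(A)=3\log(d+1)+\min\big\{\log|\cN(r,\alpha,2^{-k})|:\ A\in\cN(r,\alpha,2^{-k})\big\},
\]
where the minimum is over the same triples. There are at most $(d+1)^3$ of them, so
\begin{equation}\label{kraft}
\sum_{A\in\mathcal D}e^{-\rho(A)}\le1 .
\end{equation}
The estimator is
\begin{equation}\label{est}
\hat M\in\operatorname*{arg\,min}_{A\in\mathcal D}\Big\{\sum_{(i,j)\in\Omega}\varepsilon_{ij}(Y_{ij}-A_{ij})^2+8\rho(A)\Big\}.
\end{equation}

\section{Main results}\label{sec:main}

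\subsection{Oracle rate and estimation}

For an arbitrary $M\in[0,1]^{n\times d}$, define the \emph{oracle rate}
\[
R(M)=\inf_{r,\alpha}\Big\{\inf_{M'\in\cC(r,\alpha)}\|M-M'\|^2+\Psi(r,\alpha)\Big\}.
\]

\begin{theorem}\label{th:upper}
Let Condition (A1) hold. There is an absolute constant $C_1$ such that for all $M\in[0,1]^{n\times d}$ and $x\ge0$,
\[
\mathbb P\Big(\|\hat M-M\|_\Omega^2>C_1R(M)+\frac{32x}{pnd}\Big)\le2e^{-x}.
\]
Moreover, $\E\|\hat M-M\|_\Omega^2\le(C_1+64)R(M)$.
\end{theorem}

\subsection{Optimality}

\begin{theorem}\label{th:lower}
Let Conditions (A1) and (A2) hold with $\Omega=[n]\times[d]$ and $d\ge4$. There is an absolute constant $c_1>0$ such that for all $2\le r\le\infty$ and $1\le\alpha\le r$,
\[
\inf_{\tilde M}\ \sup_{M\in\cC(r,\alpha)}\E\|\tilde M-M\|^2\ \ge\ c_1\Psi(r,\alpha),
\]
where the infimum is over all estimators.
\end{theorem}

Since $R(M)\le\Psi(r,\alpha)$ on $\cC(r,\alpha)$, the estimator \eqref{est} is minimax up to a constant over all these classes at once.

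\begin{remark}
Theorem \ref{th:upper} includes $r=1$, where it gives $\log(eN)/N$ for $N\ge1$. Theorem \ref{th:lower} uses two summands in an essential way, and we do not claim that this bound is sharp for $r=1$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Technical lemmas}

The first lemma concerns one summand with known orderings.

\begin{lemma}\label{lem:shape}
For each $\delta\in(0,1]$ there is a set $\mathcal H_\delta$ of monotone matrices, with $\log|\mathcal H_\delta|\le C/\delta$, such that every monotone $G\in[0,1]^{n\times d}$ satisfies $0\le H\le G$ and $\|G-H\|^2\le\delta$ for some $H\in\mathcal H_\delta$.
\end{lemma}

\begin{proof}
Define $f:\mathbb R^2\to[0,1]$ by $f(x,y)=G_{ij}$, where $i=\lfloor nx\rfloor+1$ and $j=\lfloor dy\rfloor+1$ are truncated to $[n]$ and $[d]$. This function is non-decreasing in each variable. For a dyadic square $S=[x,x+h)\times[y,y+h)\subseteq[0,1)^2$ put
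\[
\nu(S)=h\big(f(x+h,y+h)-f(x,y)\big).
\]
We first show that
\begin{equation}\label{weak}
\#\{S:\nu(S)>\tau\}\le36/\tau\qquad\text{for every }\tau>0 .
\end{equation}

Fix $z\in\mathbb R$. For $I=[a,b)$ let $\mu_z(I)=f(b,b+z)-f(a,a+z)$. This set function is non-negative and additive, with total mass at most one. Let $\mathcal T_z$ be the finite family of dyadic intervals $I\subset\mathbb R$ with $|I|\le1$ and $\mu_z(I)>\tau/(3|I|)$. Its minimal members are disjoint, so their inverse lengths add up to at most $3/\tau$. Every member contains a minimal one, and the inverse lengths of all dyadic intervals containing a given $I$ add up to $2/|I|$. Hence $\sum_{I\in\mathcal T_z}|I|^{-1}\le6/\tau$.

Suppose that $\nu(S)>\tau$ and $|z-(y-x)|<h/2$. By monotonicity,
\[
\mu_z\big([x-h,x+2h)\big)\ge f(x+h,y+h)-f(x,y)>\tau/h .
\]
So one of the three dyadic intervals of length $h$ that make up $[x-h,x+2h)$ belongs to $\mathcal T_z$. A given interval arises from at most three squares, because $z$, $x$ and $h$ determine $y$. Therefore
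\[
\sum_{S:\ \nu(S)>\tau}h^{-1}\,1\{|z-(y-x)|<h/2\}\le18/\tau .
\]
Integrate over $z\in(-1,1)$. Each square contributes exactly one, and \eqref{weak} follows.

Now take $\tau=\delta/436$. Starting from $[0,1)^2$, split every square with $\nu(S)>\tau$ into its four children. By \eqref{weak} the resulting tree has at most $1+108/\tau$ leaves. For each node $S$ put $k(S)=\lfloor hf(x,y)/\tau\rfloor$, and let $f_0=\tau k(S)/h$ on each leaf $S$. On a leaf, $0\le f-f_0\le(\nu(S)+\tau)/h\le2\tau/h$. Thus
\[
\int_{[0,1)^2}(f-f_0)^2\le4\tau^2(1+108/\tau)\le\delta .
\]

We count the possible functions $f_0$. The tree is encoded by one bit per node. At the root, $k\le1/\tau$. If $S'$ is a child of $S$, then $k(S')-\lfloor k(S)/2\rfloor$ is an integer between $0$ and $1+\nu(S)/(2\tau)\le2\nu(S)/\tau$. An integer $b\ge0$ has a prefix code of at most $2\log_2(b+1)+1$ bits. By \eqref{weak},
\[
\sum_{S:\ \nu(S)>\tau}\log_2\frac{\nu(S)}\tau\le\sum_{j\ge0}\#\{S:\nu(S)>2^j\tau\}\le\frac{72}\tau .
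\]
So $f_0$ is determined by at most $C/\tau$ bits.

Finally, put $H_{ij}=\sup\{f_0(x,y):0\le x<i/n,\ 0\le y<j/d\}$. Then $H$ is monotone and $0\le H\le G$. On the cell of the entry $(i,j)$ we have $H_{ij}\ge f_0$. Hence $\|G-H\|^2\le\delta$.
\end{proof}

We now turn to the orderings. Fix a representation $M=\sum_{\ell=1}^rQ_\ell$ of a matrix in $\cC(r,\alpha)$, $r<\infty$. Put $a_\ell=\max Q_\ell$ and
\[
w_\ell=\frac12\Big(\frac{a_\ell}{a_1+\dots+a_r}+\frac1r\Big),
\]
with $w_\ell=1/r$ if $M=0$. Then
\begin{equation}\label{weights}
\sum_\ell w_\ell=1,\qquad w_\ell\ge\frac1{2r},\qquad a_\ell\le2\alpha w_\ell .
\end{equation}
For $k\ge0$ define the row and column \emph{labels}
\[
u_{\ell k}(i)=\Big\lfloor\frac{2^k}{w_\ell}\cdot\frac1d\sum_j(Q_\ell)_{ij}\Big\rfloor,\qquad
v_{\ell k}(j)=\Big\lfloor\frac{2^k}{w_\ell}\cdot\frac1n\sum_i(Q_\ell)_{ij}\Big\rfloor .
\]
Let $Q_\ell^k$ be obtained by averaging $Q_\ell$ over each block of entries that share a row label and a column label. Put $Q_\ell^{-1}=0$ and $M^k=\sum_\ell Q_\ell^k$.

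\begin{lemma}\label{lem:labels}
For every $k\ge0$ the following hold.
\begin{itemize}
\item[(i)] $\sum_\ell w_\ell u_{\ell k}(i)\le2^k$ for all $i$, and $\sum_\ell w_\ell v_{\ell k}(j)\le2^k$ for all $j$.
\item[(ii)] The entries of $Q_\ell^k$ and $Q_\ell^{k-1}$ lie in $[0,a_\ell]$ and are non-decreasing functions of the labels $u_{\ell k}(i)$ and $v_{\ell k}(j)$.
\item[(iii)] $\sum_\ell\|Q_\ell^k-Q_\ell^{k-1}\|_1\le6\cdot2^{-k}$.
\end{itemize}
Moreover, $M^k=M$ for all large $k$.
\end{lemma}

\begin{proof}
Claim (i) holds because the row and column means of $M$ are at most one.

Any two rows of $Q_\ell$ are comparable. So a row with a smaller label is smaller entrywise, and the same is true of columns. For $k\ge1$ the labels at level $k-1$ are $\lfloor u_{\ell k}/2\rfloor$ and $\lfloor v_{\ell k}/2\rfloor$. This gives (ii).

The mean absolute difference of two comparable rows equals the difference of their means. Hence averaging over rows with equal labels changes $Q_\ell$ by at most $w_\ell2^{-k}$ in $\|\cdot\|_1$, and likewise for columns. Averaging is a contraction in this norm, so $\|Q_\ell-Q_\ell^k\|_1\le2w_\ell2^{-k}$. This gives (iii) for $k\ge1$. For $k=0$ the sum in (iii) equals $\|M\|_1\le1$.

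For large $k$, equal labels imply equal means, hence identical rows or columns. Then $Q_\ell^k=Q_\ell$.
\end{proof}

In the next two proofs we count as follows. If a weight $\omega$ on a countable set satisfies $\sum e^{-\omega}\le1$, then at most $e^x$ elements have $\omega\le x$. The same is true of tuples of a given length, with the weights added. On integer vectors $u$ of a given length with non-negative coordinates, we use the weight
\[
\lambda(u)=2\sum_i\log(2+u(i)),
\]
which qualifies because $\sum_{b\ge0}(2+b)^{-2}<1$.

\begin{lemma}\label{lem:maurey}
For all integers $\alpha\ge1$, $s\ge1$ and $J\ge-1$ there is a set $\mathcal R$ of matrices, with $\log|\mathcal R|\le Csn(J+2)$, that has the following property. For every $r$ and every representation of a matrix $M\in\cC(r,\alpha)$, some $B\in\mathcal R$ satisfies
\[
\|M-M^J-B\|^2\le216\,\alpha\,2^{-J}/s .
\]
\end{lemma}

\begin{proof}
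Draw $\ell$ with probabilities $w_\ell$. Independently, draw $t\ge1$ with probabilities $\pi_t=\frac13(\frac23)^{t-1}$, so that $\E t=3$. Put $k=J+t$, draw $z$ uniformly from $[0,2\alpha w_\ell]$, and let
\[
\xi=\frac{2\alpha}{\pi_t}\Big(1\{Q_\ell^k>z\}-1\{Q_\ell^{k-1}>z\}\Big).
\]
By \eqref{weights} and Lemma \ref{lem:labels}(ii), the range of $z$ contains all entries of both matrices. Therefore
\[
\E(\xi\,|\,\ell,t)=\frac{Q_\ell^k-Q_\ell^{k-1}}{\pi_tw_\ell},\qquad
\E\big(\|\xi\|^2\,\big|\,\ell,t\big)=\frac{2\alpha\|Q_\ell^k-Q_\ell^{k-1}\|_1}{\pi_t^2w_\ell}.
\]
It follows from Lemma \ref{lem:labels} that $\E\xi=M-M^J$ and
\[
\E\|\xi\|^2\le12\alpha\sum_{t\ge1}\frac{2^{-J-t}}{\pi_t}=72\,\alpha\,2^{-J}.
\]

Sort the rows by $u_{\ell k}$ and the columns by $v_{\ell k}$, breaking ties by index. By Lemma \ref{lem:labels}(ii), both indicator matrices in $\xi$ become monotone. There are $\binom{n+d}{d}\le4^n$ monotone matrices with entries in $\{0,1\}$. Thus $\xi$ is determined by a \emph{description} that consists of $t$, two label vectors $u\in\mathbb N_0^n$ and $v\in\mathbb N_0^d$, and two such matrices. The way a description is decoded depends only on $\alpha$. Give a description the weight
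\[
\omega=t+\lambda(u)+\lambda(v)+2n\log4 ,
\]
so that $\sum e^{-\omega}\le1$. By Jensen's inequality and Lemma \ref{lem:labels}(i),
\[
\E\big(\lambda(u_{\ell k})+\lambda(v_{\ell k})\,\big|\,t\big)\le4n\log(2+2^{J+t}).
\]
Hence $\E\omega\le C_0n(J+2)$ for an absolute constant $C_0$.

Let $B$ be the average of $s$ independent copies of $\xi$. Then $\E\|M-M^J-B\|^2\le72\alpha2^{-J}/s$. By Markov's inequality, with probability at least $1/3$ this error is at most $216\alpha2^{-J}/s$ and the $s$ descriptions have total weight at most $3C_0sn(J+2)$. Let $\mathcal R$ consist of the averages given by all $s$-tuples of descriptions that obey this bound on the weight.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $\eta\in(0,1]$. Then
\begin{align}
\log|\cN(\infty,\alpha,\eta)|&\le C\alpha n/\eta,\label{ent1}\\
\log|\cN(r,\alpha,\eta)|&\le C\Big(rn\log\frac{e\alpha}{r\eta}+\frac{r^2}\eta\Big)\qquad\text{if }\eta\le\alpha/r.\label{ent2}
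\end{align}
\end{lemma}

\begin{proof}
Truncating entries to $[0,1]$ does not increase the distance to $M$, so we may use approximants with arbitrary real entries. For \eqref{ent1}, apply Lemma \ref{lem:maurey} with $J=-1$ and $s=\lceil\alpha/\eta\rceil$.

For \eqref{ent2}, let $M=\sum_\ell Q_\ell\in\cC(r,\alpha)$. Each $G_\ell=\sqrt{Q_\ell}$ is permuted monotone, with entries in $[0,1]$. Sort it, apply Lemma \ref{lem:shape} with $\delta=\eta/r$, and undo the sorting. This gives permuted monotone matrices $H_\ell$ with $0\le H_\ell\le G_\ell$ and $\|G_\ell-H_\ell\|^2\le\eta/r$. The matrix $L=\sum_\ell H_\ell^2$ belongs to $\cC(r,\alpha)$. By the Cauchy--Schwarz inequality in each entry,
\[
0\le M-L\le2\sum_\ell G_\ell(G_\ell-H_\ell)\le2\sqrt M\,\Big(\sum_\ell(G_\ell-H_\ell)^2\Big)^{1/2}.
\]
Since $M\le1$, we get $\|M-L\|^2\le4\eta$.

Choose $J\ge0$ with $\alpha/(r\eta)\le2^J<2\alpha/(r\eta)$. Form the weights, the labels and the matrix $L^J$ from the representation $L=\sum_\ell H_\ell^2$. Lemma \ref{lem:maurey} with $s=r$ gives $B\in\mathcal R$ such that $\|L-L^J-B\|^2\le216\eta$. Therefore
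\[
\|M-L^J-B\|^2\le(2+\sqrt{216})^2\eta\le432\eta .
\]

It remains to count the possible matrices $L^J$. The sorted versions of $H_1,\dots,H_r$ can be chosen in at most $\exp(Cr^2/\eta)$ ways. They determine the weights $w_\ell$ and, for each $\ell$, the block average that belongs to each pair of labels. So $L^J$ is determined once we also know the label vectors $u_{\ell J}$ and $v_{\ell J}$. By \eqref{weights} and Lemma \ref{lem:labels}(i), $r^{-1}\sum_\ell u_{\ell J}(i)\le2^{J+1}$ for each $i$, and similarly for columns. Jensen's inequality gives
\[
\sum_\ell\big(\lambda(u_{\ell J})+\lambda(v_{\ell J})\big)\le4rn\log(2+2^{J+1}),
\]
which bounds the logarithm of the number of possible label arrays. Adding $\log|\mathcal R|\le Crn(J+2)$ proves \eqref{ent2}.
\end{proof}

The last two lemmas serve the lower bound.

\begin{lemma}\label{lem:array}
Let $m\ge2$ and $D$ be powers of two, and let $qm^2\le D$. There are maps $\varphi_1,\dots,\varphi_q:[D]\to[m]$ such that, for $j$ uniform on $[D]$, the values $\varphi_\ell(j)$ are uniform on $[m]$ and pairwise independent.
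\end{lemma}

\begin{proof}
Identify $[D]$ and $[m]$ with vector spaces over $\mathbb F_2$. Each $\varphi_\ell$ will consist of $\log_2m$ linear forms, chosen one at a time. A new form of $\varphi_\ell$ must avoid the span of the earlier forms of $\varphi_\ell$. For each $\ell'<\ell$ it must also avoid the span of those earlier forms together with the forms of $\varphi_{\ell'}$. This excludes at most $qm^2/2<D$ of the $D$ forms, so the choice is possible. The forms of any two of the maps are then jointly linearly independent, which gives the claim.
\end{proof}

Let $q,m,D$ be as in Lemma \ref{lem:array}, and let $g\ge1$ satisfy $gD\le d$. Take $g$ disjoint groups of $D$ columns and identify each group with $[D]$. Let $\theta=(\theta_{ib\ell})$ be an array with values in $[m]$, indexed by $i\in[n]$, $b\in[g]$ and $\ell\in[q]$. For $\kappa\in(0,1]$ and a column $j$ in group $b$, put
\begin{equation}\label{family}
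M^\theta_{ij}=\frac12+\frac\kappa{2q}\sum_{\ell=1}^q1\{\varphi_\ell(j)=\theta_{ib\ell}\}.
\end{equation}
The remaining columns may have any values that do not depend on $\theta$.

\begin{lemma}\label{lem:fano}
Let Conditions (A1) and (A2) hold with all entries of the $g$ groups in $\Omega$, and put
\[
\gamma=\min\Big\{\frac D{8q^2m},\ \frac{\log m}{16p}\Big\}.
\]
For a suitable $\kappa\in(0,1]$, every estimator satisfies $\max_\theta\E\|\tilde M-M^\theta\|^2\ge gq\gamma/(20d)$. This remains true if the estimator may use further independent data whose law does not depend on $\theta$.
\end{lemma}

\begin{proof}
Let the $T=ngq$ coordinates of $\theta$ be independent and uniform. The mean matrix $\bar M$ equals $\frac12+\frac\kappa{2m}\in[\frac12,\frac34]$ on the groups. We have $M^\theta-\bar M=\sum_\iota V_\iota(\theta_\iota)$, where for $\iota=(i,b,\ell)$ the matrix $V_\iota(a)$ equals $\frac\kappa{2q}(1\{\varphi_\ell(j)=a\}-\frac1m)$ in row $i$ and group $b$, and vanishes elsewhere. By Lemma \ref{lem:array}, the spaces $\mathbb V_\iota=\mathrm{span}\{V_\iota(a):a\in[m]\}$ are mutually orthogonal. Also,
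\[
|V_\iota(a)|^2=\frac{\kappa^2D}{4q^2m}\Big(1-\frac1m\Big),\qquad
|V_\iota(a)-V_\iota(a')|^2\ge2|V_\iota(a)|^2\quad(a\ne a').
\]
For $\kappa=1$ the first quantity is at least $D/(8q^2m)$, so we can choose $\kappa$ to make it equal to $\gamma$.

The Kullback--Leibler divergence of $\mathrm{Bernoulli}(x)$ from $\mathrm{Bernoulli}(y)$ is at most $(x-y)^2/(y(1-y))$. Hence the divergence of the law of the data under $M^\theta$ from its law under $\bar M$ is at most
\[
\tfrac{16}3\,p\,|M^\theta-\bar M|^2=\tfrac{16}3\,pT\gamma\le\tfrac13T\log m .
\]
This bounds the mutual information between $\theta$ and the data. The $\theta_\iota$ are independent, so it also bounds the sum over $\iota$ of the mutual informations between $\theta_\iota$ and the data.

Estimate $\theta_\iota$ by the value $a$ for which $V_\iota(a)$ is nearest to the projection of $\tilde M-\bar M$ onto $\mathbb V_\iota$. Let $\bar e$ be the error probability averaged over $\iota$. Fano's inequality and the concavity of the binary entropy $\mathrm h$ give
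\[
\tfrac23\log m\le\mathrm h(\bar e)+\bar e\log m .
\]
As $\mathrm h(1/10)<\frac12\log2$, this forces $\bar e>1/10$. By orthogonality, each error contributes at least $\gamma/2$ to $|\tilde M-M^\theta|^2$. So the average of $\E|\tilde M-M^\theta|^2$ over $\theta$ is at least $T\gamma/20$. Divide by $nd$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th:upper}]
For $A\in\mathcal D$ put
\[
Z_{ij}=\varepsilon_{ij}\big((Y_{ij}-A_{ij})^2-(Y_{ij}-M_{ij})^2\big),\qquad
X_A=\sum_\Omega Z_{ij},\qquad W_A=pnd\,\|A-M\|_\Omega^2 .
\]
Then $|Z_{ij}|\le1$, $\E Z_{ij}=p(A_{ij}-M_{ij})^2$ and $\E Z_{ij}^2\le4\E Z_{ij}$. Since $e^y\le1+y+y^2$ for $|y|\le1$, independence gives
\[
\E\exp(W_A/16-X_A/8)\le1,\qquad\E\exp(X_A/8-3W_A/16)\le1 .
\]
Let $A_0$ minimize $3W_A+16\rho(A)$ over $\mathcal D$. By \eqref{kraft} and Markov's inequality, with probability at least $1-2e^{-x}$,
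\[
\tfrac12W_A\le X_A+8\rho(A)+8x\quad\text{for all }A\in\mathcal D,\qquad X_{A_0}\le\tfrac32W_{A_0}+8x .
\]
The estimator $\hat M$ minimizes $X_A+8\rho(A)$. So on this event $W_{\hat M}\le3W_{A_0}+16\rho(A_0)+32x$. As $pnd=Nn$, this yields
\begin{equation}\label{basic}
\|\hat M-M\|_\Omega^2\le\min_{A\in\mathcal D}\Big\{3\|A-M\|^2+\frac{16\rho(A)}{Nn}\Big\}+\frac{32x}{pnd}.
\end{equation}

Fix $(r,\alpha)$ and $M'\in\cC(r,\alpha)$. If $\alpha>N$, then $\Psi(r,\alpha)=1$, which bounds the loss. So let $\alpha\le N$.

If $r^2\le\alpha N$, then $r\le N\le d$. Take $\eta=2^{-k}\in(r/(2N),r/N]$. Then $\eta\le\alpha/r$ and $0\le k\le d$. By \eqref{ent2}, some $A\in\mathcal D$ satisfies $\|A-M'\|^2\le432r/N$ and
\[
\frac{\rho(A)}{Nn}\le C\Big(\frac1N+\frac rN\log\frac{2e\alpha N}{r^2}+\frac rn\Big)\le C\Psi(r,\alpha),
\]
where we used $N\le n$.

If $r^2>\alpha N$, take $\eta=2^{-k}\in(\frac12\sqrt{\alpha/N},\sqrt{\alpha/N}]$ and use \eqref{ent1}. We obtain $A\in\mathcal D$ for which both $\|A-M'\|^2$ and $\rho(A)/(Nn)$ are at most $C\sqrt{\alpha/N}=C\Psi(r,\alpha)$.

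In both cases the minimum in \eqref{basic} is at most $6\|M-M'\|^2+C\Psi(r,\alpha)$. This proves the first claim. Integrating over $x$ bounds the risk by $C_1R(M)+64/N$. The risk is also at most one, so the second claim follows from \eqref{Psi2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Consider the matrices \eqref{family}, with zeros outside the groups. For $b\in[g]$ and $\ell\in[q]$ define two matrices that vanish outside group $b$, and on that group are given by
\[
Q^+_{ij}=\frac1{2q}\Big(\frac{1-\kappa}2+\kappa\,1\{\varphi_\ell(j)\ge\theta_{ib\ell}\}\Big),\qquad
Q^-_{ij}=\frac1{2q}\Big(\frac{1-\kappa}2+\kappa\,1\{\varphi_\ell(j)\le\theta_{ib\ell}\}\Big).
\]
Both are permuted monotone and bounded by $1/(2q)$. On group $b$ they add up to $\frac1{2q}(1+\kappa1\{\varphi_\ell(j)=\theta_{ib\ell}\})$. Summing over $b$ and $\ell$, we see that $M^\theta\in\cC(r,\alpha)$ whenever $2gq\le r$ and $g\le\alpha$.

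It remains to choose the parameters in Lemma \ref{lem:fano}. Let $g=\min\{\alpha,\lfloor r/2\rfloor,\lfloor d/4\rfloor\}$, so that $g\ge\min\{\alpha,d\}/7$. Let $D$ be the largest power of two with $gD\le d$. Then $D\ge4$ and $d/2<gD\le d$.

Suppose first that $pD<4$. Take $q=1$ and $m=2$. Then $\gamma\ge D/100$, and the risk is at least $1/4000$. Since $\Psi\le1$, we are done.

Now suppose that $pD\ge4$. Take
\[
q=\min\Big\{\Big\lfloor\frac r{2g}\Big\rfloor,\ \Big\lfloor\frac{\sqrt{pD}}2\Big\rfloor\Big\}\ge1,
\]
and let $m$ be the largest power of two with $m\le\sqrt{pD}/q$. Then $m\ge2$ and $qm^2\le D$. Moreover $D/(8q^2m)\ge m/(8p)$, so $\gamma=\log m/(16p)$. By Lemma \ref{lem:fano} the risk is at least
\begin{equation}\label{low}
\frac{gq\log m}{320N}.
\end{equation}
If $\alpha>d$, then $g\ge N/7$, and \eqref{low} exceeds an absolute constant. If $\alpha\le d$, then $\alpha/7\le g\le\alpha$. Since $N/2<gpD\le N$, we get
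\[
\frac{r_*}{16}\le\frac14\min\{r,g\sqrt{pD}\}\le gq\le\frac12\min\{r,g\sqrt{pD}\}\le\frac{r_*}2 .
\]
Consequently,
\[
m^2>\frac{pD}{4q^2}=\frac{g^2pD}{4(gq)^2}\ge\frac{\alpha N}{14r_*^2}.
\]
As $m\ge2$, this implies $\log(e\alpha N/r_*^2)\le8\log m$. By \eqref{Psi2}, the bound \eqref{low} is at least $c\Psi(r,\alpha)$.
\end{proof}

\part{Applications}

\section{Matrix completion with permutation-rank structure}

Let $\Omega=[n]\times[d]$. Non-negative summands of a matrix $M\le1$ are themselves bounded by one. So the matrices in $[0,1]^{n\times d}$ of permutation-rank at most $r$ form exactly the class $\cC(r,r)$.

\subsection{Minimax results for permutation-rank}

Taking $\alpha=r$ in Theorems \ref{th:upper} and \ref{th:lower} gives the following.

\begin{corollary}\label{cor:pr}
Let Conditions (A1) and (A2) hold. For all $4\le d\le n$, $p\in(0,1]$ and integers $r\ge2$,
\[
\inf_{\tilde M}\ \sup_{M\in\cC(r,r)}\E\|\tilde M-M\|^2\ \asymp\
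\begin{cases}
\dfrac r{pd}\log\dfrac{epd}r, & r\le pd,\\[8pt]
1, & r>pd.
\end{cases}
\]
The estimator \eqref{est} attains this rate for all $r$ simultaneously.
\end{corollary}

\begin{remark}
Bounded matrices of rank $r$ can be estimated at the rate $r/(pd)$, under a mild lower bound on $p$ \cite{Klopp}. The price of passing from rank to permutation-rank is therefore exactly the factor $\log(epd/r)$. Corollary \ref{cor:pr} also gives the threshold for consistency: the minimax risk tends to zero if and only if $pd/r\to\infty$, however large $n$ is. The upper bound in \eqref{old} requires $pd/r\gg\log^{2.01}n$.
\end{remark}

\section{Pairwise comparisons with mixture structure}

There are $n$ items. Each pair $i<j$ is compared with probability $p$, and $i$ wins with probability $P_{ij}$, where $P_{ij}+P_{ji}=1$ for all $i,j$. This is the model \eqref{model} under Conditions (A1) and (A2), with $d=n$, $\Omega=\{(i,j):i<j\}$ and $N=pn$.

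The matrix $P$ is \emph{strongly stochastically transitive} (SST) if there is a ranking of the items such that $P_{ik}\ge P_{jk}$ for all $k$ whenever $i$ is ranked above $j$; see \cite{SBGW}. A ranking $\sigma$ itself defines an SST matrix $T_\sigma$. Its entry $(i,j)$ is $1$ if $i$ is ranked above $j$, $0$ if it is ranked below, and $1/2$ if $i=j$.

Suppose that each comparison is made by a random member of a population with $r$ types. Let $\mathcal S_r$ be the set of convex combinations of $r$ SST matrices. Let $\mathcal L_r\subseteq\mathcal S_r$ be the set of convex combinations of $r$ matrices $T_\sigma$. For $r=\infty$ we take the unions over all finite $r$. The set $\mathcal L_\infty$ is the linear ordering polytope of random utility theory \cite{Fis}. We know of no earlier sharp rate for these classes when $r\ge2$.

\subsection{Minimax results for mixtures}

\begin{corollary}\label{cor:mix}
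Let $n\ge8$ and $pn\ge1$. Let $\Theta=\mathcal S_r$ with $2\le r\le\infty$, or $\Theta=\mathcal L_r$ with $4\le r\le\infty$. Then
\[
\inf_{\tilde P}\ \sup_{P\in\Theta}\E\|\tilde P-P\|^2\ \asymp\
\begin{cases}
\dfrac r{pn}\log\dfrac{epn}{r^2}, & r\le\sqrt{pn},\\[8pt]
(pn)^{-1/2}, & r>\sqrt{pn}.
\end{cases}
\]
\end{corollary}

\begin{proof}
The right-hand side is $\Psi(r,1)$. The rows of an SST matrix are pairwise comparable. So are its columns, because $P_{ij}=1-P_{ji}$. Hence $\mathcal S_r\subseteq\cC(r,1)$. Keep the entries of $\hat M$ above the diagonal, and complete them by $\hat P_{ji}=1-\hat P_{ij}$ and $\hat P_{ii}=1/2$. Then $\|\hat P-P\|^2=2\|\hat M-P\|_\Omega^2$, and the upper bound follows from Theorem \ref{th:upper}.

For the lower bound put $n_0=\lfloor n/2\rfloor\ge4$. Regard the items $1,\dots,n_0$ as rows and the items $n_0+1,\dots,2n_0$ as columns. On this $n_0\times n_0$ block consider the family \eqref{family} with $g=1$, and write $\theta_{i\ell}$ for $\theta_{i1\ell}$.

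Fix $\ell\in[q]$. For $a\in[m]$, let $A_a$ be the set of row items with $\theta_{i\ell}=a$, and let $B_a$ be the set of column items in the group with $\varphi_\ell(j)=a$. Define two rankings, from best to worst:
\[
\sigma_\ell:\ A_1,B_1,A_2,B_2,\dots,A_m,B_m,\qquad\qquad
\sigma'_\ell:\ B_1,A_1,B_2,A_2,\dots,B_m,A_m .
\]
In both, all other items come last, and ties are broken by index. The two rankings disagree exactly on the pairs in $\bigcup_aA_a\times B_a$. Let $\bar\sigma_\ell$ be the reverse of $\sigma'_\ell$. Then $T_{\sigma_\ell}+T_{\bar\sigma_\ell}$ equals $2$ on these pairs, $0$ on their transposes, and $1$ elsewhere. Therefore the matrix
\[
P^\theta=\frac{1-\kappa}2+\frac\kappa{2q}\sum_{\ell=1}^q\big(T_{\sigma_\ell}+T_{\bar\sigma_\ell}\big)
\]
coincides with \eqref{family} on the row items and the group of columns. All its other entries above the diagonal equal $1/2$.

The matrices $\frac{1-\kappa}2+\kappa T_\sigma$ are SST, so $P^\theta\in\mathcal S_{2q}$. The constant matrix $1/2$ is the average of the matrices of a ranking and its reverse, so also $P^\theta\in\mathcal L_{2q+2}$. Choose $D,q,m$ as in the proof of Theorem \ref{th:lower}, for an $n_0\times n_0$ matrix and $\alpha=1$. In the case of $\mathcal L_r$, use $r-2$ in place of $r$. The comparisons outside the block carry no information about $\theta$, so Lemma \ref{lem:fano} applies. It bounds the mean squared error on the block from below by $c\Psi$, evaluated with $pn_0$ in place of $N$ and with $r$ or $r-2$ summands.

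Finally, $n/3\le n_0\le n/2$, and $r-2\ge r/2$ for $r\ge4$. By \eqref{Psi2}, changing $N$ and $r$ by these factors changes $\Psi(r,1)$ by at most an absolute factor. The block contains at least one ninth of all entries, which completes the proof.
\end{proof}

\begin{remark}
For one ranking observed with a constant noise level, the minimax rate is $1/(pn)$, with no logarithm \cite{MWR}. The family above with $q=1$ is an equal mixture of two noisy rankings, so a second type already costs a factor $\log(epn)$. At the other end, the rate stops growing at $r\asymp\sqrt{pn}$. A mixture of that many rankings is as hard to estimate as an arbitrary point of the linear ordering polytope.
\end{remark}

\end{document}
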